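\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\DP}{DP}
\newcommand{\uuu}{{\bf u}}
\newcommand{\vvv}{{\bf v}}
\newcommand{\www}{{\bf w}}
\newcommand{\xxx}{{\bf x}}
\newcommand{\yyy}{{\bf y}}

\numberwithin{equation}{section}

\begin{document}

\title{Three slices of the descent polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The descent polytope $\DP_{S}$ is the part of the cube $[0,1]^{n}$
where the coordinates weakly fall at the positions in $S$ and weakly
rise at the other positions. Chebikin and Ehrenborg proved a strict
inequality between $f$-vectors of descent polytopes, from which it
follows that the alternating sets maximize every face number.
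We give a short proof of their inequality. Slicing along one
coordinate at the heights $0$, $1/2$ and $1$ shows that the difference
of the two $f$-polynomials is a product of two polynomials, each of
which counts faces. The same three slices yield their subset sum and
their generating function for the $f$-polynomial, as well as an
expression in terms of distinct subwords.
\end{abstract}

\section{Introduction}
\label{section_introduction}

Let $\beta(S)$ count the permutations of $[n] = \{1, \ldots, n\}$ whose
descents occur exactly at the positions in $S \subseteq [n-1]$.
It has long been known that this number is largest when ascents and
descents alternate; see~\cite{de_Bruijn, Niven, Viennot}.
The usual argument locates two adjacent descents and, starting from
the second one, exchanges ascents and descents. This operation
increases $\beta(S)$.

The number $\beta(S)$ is the normalized volume of the descent polytope
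$\DP_{S}$. Chebikin and Ehrenborg showed that the same operation
increases the number of faces of $\DP_{S}$ in every dimension
below~$n$, so that the alternating sets also maximize the $f$-vector
\cite[Theorem~2.4 and Corollary~2.5]{Chebikin_Ehrenborg}.
They first classify all the faces, which expresses the $f$-polynomial
as a sum of $2^{n-1}$ terms. They then collect these terms in groups
of four and compare the groups in a table of nine cases.
Zhao~\cite{Zhao} later gave bijections for several of their
enumerative results, but we know of no other proof of the inequality.

In this paper we compare the two polytopes without computing the
$f$-vector of either one. We slice both along the coordinate where the
operation takes place. Every slice is a product, the two middle slices
cancel, and the remaining four terms factor;
see Theorem~\ref{theorem_product}. The proof needs no classification of
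faces, no recursion and no case analysis, and it gives the exact value
of the difference. Its one tool, Lemma~\ref{lemma_slices}, is a standard
observation about polytopes whose vertices lie on two parallel
hyperplanes, familiar from the Cayley trick~\cite{Huber_Rambau_Santos}.
Working along a single coordinate has other precedents. Volumes of
coordinate slices underlie the probabilistic approach to $\beta(S)$
in~\cite{Ehrenborg_Levin_Readdy}, and Fourier~\cite{Fourier} compares
the face numbers of order and chain polytopes by projecting away one
coordinate at a time.

The proof of the inequality and of the maximization result is
complete within Section~\ref{section_difference}.
In Section~\ref{section_formulas} we use the same lemma to recover the
formulas of~\cite{Chebikin_Ehrenborg} for the $f$-polynomial;
see Theorem~\ref{theorem_subsets} and Corollary~\ref{corollary_Phi}.
Along the way we find that the $f$-polynomial enumerates the distinct
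subwords of a word by length; see Theorem~\ref{theorem_subwords}.
We close with remarks on trees and on words with a given number of runs.

\section{A product formula for the difference of $f$-polynomials}
\label{section_difference}

We follow the notation of~\cite{Chebikin_Ehrenborg}.
Record a set $S \subseteq [n-1]$ as the word
$\vvv = \vvv_{1} \cdots \vvv_{n-1}$ of length $|\vvv| = n-1$ that has the
letter $\yyy$ at the positions in $S$ and the letter $\xxx$ elsewhere.
The \emph{descent polytope} $\DP_{S} = \DP_{\vvv}$ is
$$
\DP_{\vvv}
  =
\{ x \in [0,1]^{n} \: : \:
   x_{i} \leq x_{i+1} \mbox{ if } \vvv_{i} = \xxx , \:\:
   x_{i} \geq x_{i+1} \mbox{ if } \vvv_{i} = \yyy \} .
$$
It is an order polytope~\cite{Stanley} of dimension $n$, and the origin
is one of its vertices. All its vertices lie in $\{0,1\}^{n}$. Indeed,
if a point has a coordinate $c$ with $0 < c < 1$, then all the
coordinates equal to $c$ can be moved together slightly up or slightly
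down without leaving the polytope.

The \emph{$f$-polynomial} of a polytope $P$ is
$F(P) = \sum_{H} t^{\dim H}$, where $H$ ranges over the non-empty faces,
including $P$ itself. The non-empty faces of a product are the products
of non-empty faces, so $F(P \times Q) = F(P) \cdot F(Q)$.
We write $F_{\vvv}$ for $F(\DP_{\vvv})$.
Let $\overline{\vvv}$ be the word $\vvv$ with the two letters exchanged.
The reflection that replaces every coordinate $x_{i}$ by $1 - x_{i}$
carries $\DP_{\overline{\vvv}}$ onto $\DP_{\vvv}$, and hence
$F_{\overline{\vvv}} = F_{\vvv}$.

\begin{lemma}
Let $P$ be a polytope each of whose vertices satisfies $x_{j} = 0$ or
$x_{j} = 1$, and let $P_{c}$ denote the slice $P \cap \{x_{j} = c\}$.
Then for $0 < c < 1$ we have
$$   F(P) = F(P_{0}) + F(P_{1}) + t \cdot F(P_{c}) .  $$
\label{lemma_slices}
\end{lemma}
\begin{proof}
The first two terms count the faces of $P$ contained in $P_{0}$ or in
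$P_{1}$, and these faces miss the hyperplane $x_{j} = c$.
Any other face $H$ has vertices in both $P_{0}$ and $P_{1}$, so the
hyperplane cuts through its relative interior. Thus $H \cap P_{c}$ has
dimension $\dim H - 1$, and $H$ is the smallest face of $P$ containing
it. The faces of $P_{c}$ are the intersections of the faces of $P$
with the hyperplane. Hence $H \mapsto H \cap P_{c}$ is a bijection
from these other faces to the non-empty faces of $P_{c}$, which gives
the third term.
\end{proof}

Given two words $\uuu$ and $\vvv$, possibly empty, and $0 \leq c \leq 1$, set
\begin{align*}
L_{c} & = \{ p \in \DP_{\uuu} \: : \:
             \mbox{the last coordinate of $p$ is at least $c$} \} , \\
R_{c} & = \{ q \in \DP_{\vvv} \: : \:
             \mbox{the first coordinate of $q$ is at least $c$} \} .
\end{align*}
The last assertion of the following theorem is
\cite[Theorem~2.4]{Chebikin_Ehrenborg}.

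\begin{theorem}
For words $\uuu$ and $\vvv$ with $|\uuu| + |\vvv| = n-3$ we have
\begin{equation}
F_{\uuu\yyy\xxx\vvv} - F_{\uuu\yyy\yyy\overline{\vvv}}
  =
\bigl( F(L_{0}) - F(L_{1}) \bigr) \cdot \bigl( F(R_{0}) - F(R_{1}) \bigr) .
\label{equation_product}
\end{equation}
The coefficient of $t^{i}$ in this polynomial is positive for every
$0 \leq i \leq n-1$.
\label{theorem_product}
\end{theorem}
\begin{proof}
Write a point of $[0,1]^{n}$ as $(p,c,q)$, where $p$ has $|\uuu|+1$
coordinates, $c$ is a single coordinate and $q$ has $|\vvv|+1$
coordinates. This point lies in $\DP_{\uuu\yyy\xxx\vvv}$ exactly when
$p \in L_{c}$ and $q \in R_{c}$. It lies in
$\DP_{\uuu\yyy\yyy\overline{\vvv}}$ exactly when $p \in L_{c}$ and
$(1, \ldots, 1) - q \in R_{1-c}$. The slices of the two polytopes at
height $c$ are therefore congruent to $L_{c} \times R_{c}$ and
$L_{c} \times R_{1-c}$. Lemma~\ref{lemma_slices} with $c = 1/2$ gives
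\begin{align*}
F_{\uuu\yyy\xxx\vvv}
  & = F(L_{0}) \cdot F(R_{0}) + F(L_{1}) \cdot F(R_{1})
      + t \cdot F(L_{1/2}) \cdot F(R_{1/2}) , \\
F_{\uuu\yyy\yyy\overline{\vvv}}
  & = F(L_{0}) \cdot F(R_{1}) + F(L_{1}) \cdot F(R_{0})
      + t \cdot F(L_{1/2}) \cdot F(R_{1/2}) .
\end{align*}
Subtracting, we obtain~\eqref{equation_product}.

Now $L_{1}$ is a face of $L_{0} = \DP_{\uuu}$, so $F(L_{0}) - F(L_{1})$
counts the faces of $\DP_{\uuu}$ not contained in $L_{1}$. These include
all the faces through the origin, and there is such a face in each
dimension $0, 1, \ldots, |\uuu|+1$. Thus the first factor has positive
coefficients in these degrees. Likewise, the second factor has positive
coefficients in the degrees $0, 1, \ldots, |\vvv|+1$. The product
therefore has positive coefficients in all degrees up to
$|\uuu| + |\vvv| + 2 = n-1$.
\end{proof}

\begin{example}
{\rm
When $\uuu$ and $\vvv$ are empty, $L_{0}$ and $R_{0}$ are segments
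while $L_{1}$ and $R_{1}$ are points. The theorem then compares the
square pyramid $\DP_{\yyy\xxx}$ with the tetrahedron $\DP_{\yyy\yyy}$,
both of which have a square as middle slice:
$$
(5 + 8t + 5t^{2} + t^{3}) - (4 + 6t + 4t^{2} + t^{3}) = (t+1) \cdot (t+1) .
$$
}
\end{example}

A word is \emph{alternating} if no two adjacent letters are equal.
For $n \geq 2$ there are two alternating words of length $n-1$. They
are exchanged by $\vvv \mapsto \overline{\vvv}$, so they have the same
$f$-polynomial.

\begin{corollary}
Let $\www$ be a word of length $n-1$ that is not alternating. Then in
each dimension $0 \leq i \leq n-1$ the polytope $\DP_{\www}$ has strictly
fewer faces than the descent polytope of an alternating word of length
$n-1$.
\label{corollary_maximum}
\end{corollary}
\begin{proof}
Replacing $\www$ by $\overline{\www}$ if necessary, we may write
$\www = \uuu\yyy\yyy\overline{\vvv}$. The word $\uuu\yyy\xxx\vvv$ has one
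pair of equal adjacent letters fewer, and by
Theorem~\ref{theorem_product} its polytope has more $i$-dimensional
faces. Repeat until the word is alternating.
\end{proof}

\section{Expressions for $F_{\vvv}$ and its generating power series}
\label{section_formulas}

To compute $F_{\vvv}$ itself we slice along the last coordinate.
Let $a_{\vvv}$, $m_{\vvv}$ and $b_{\vvv}$ be the $f$-polynomials of the
slices of $\DP_{\vvv}$ where the last coordinate equals $0$, $1/2$
and~$1$, respectively, and let
$\sigma_{\vvv} = (a_{\vvv}, m_{\vvv}, b_{\vvv})$.
For the empty word this triple is $(1,1,1)$.
By Lemma~\ref{lemma_slices},
\begin{equation}
F_{\vvv} = a_{\vvv} + t \cdot m_{\vvv} + b_{\vvv} .
\label{equation_F}
\end{equation}
The next lemma plays the role of the recursion
\cite[Lemma~3.1]{Chebikin_Ehrenborg}, which is derived there from the
subset sum. Here we proceed in the opposite order.

\begin{lemma}
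With $e_{\xxx} = (0,1,1)$ and $e_{\yyy} = (1,1,0)$ we have
$$
\sigma_{\vvv\xxx}
  = \sigma_{\vvv} + (a_{\vvv} + t \cdot m_{\vvv}) \cdot e_{\xxx}
\:\:\:\: \mbox{ and } \:\:\:\:
\sigma_{\vvv\yyy}
  = \sigma_{\vvv} + (b_{\vvv} + t \cdot m_{\vvv}) \cdot e_{\yyy} .
$$
\label{lemma_recursion}
\end{lemma}
\begin{proof}
Let $|\vvv| = n-1$. The slice of $\DP_{\vvv\xxx}$ at height $c$ is a copy
of $\DP_{\vvv} \cap \{x_{n} \leq c\}$. Taking $c = 0$ and $c = 1$ gives
$a_{\vvv\xxx} = a_{\vvv}$ and $b_{\vvv\xxx} = F_{\vvv}$.
For $c = 1/2$ every vertex of this polytope has $x_{n} = 0$ or
$x_{n} = 1/2$, so Lemma~\ref{lemma_slices} applies after rescaling
$x_{n}$. That lemma also shows that all the slices of $\DP_{\vvv}$
at heights strictly between $0$ and $1$ have the same $f$-polynomial
$m_{\vvv}$. Hence
$m_{\vvv\xxx} = a_{\vvv} + m_{\vvv} + t \cdot m_{\vvv}$.
Together with~\eqref{equation_F} this is the first identity.
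The second follows by reflection.
\end{proof}

For $T \subseteq [n-1]$ let $\vvv^{T}$ be the word formed by the letters
of $\vvv$ at the positions in $T$. For a non-empty word $\uuu$ let
$\kappa(\uuu)$ be two more than the number of pairs of unequal adjacent
letters, and let $\kappa$ take the value $1$ on the empty word.
Expanding the recursion gives \cite[Theorem~2.2]{Chebikin_Ehrenborg}.

\begin{theorem}
For a word $\vvv$ of length $n-1$ we have
$$
F_{\vvv}
  =
1 + \sum_{T \subseteq [n-1]}
      (t+1)^{\kappa(\vvv^{T})} \cdot t^{|T| + 1 - \kappa(\vvv^{T})} .
$$
\label{theorem_subsets}
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma_recursion},
$\sigma_{\vvv} = (I + N_{\vvv_{n-1}}) \cdots (I + N_{\vvv_{1}}) \, (1,1,1)$,
where $I$ is the identity map,
$N_{\xxx}(a,m,b) = (a + tm) \cdot e_{\xxx}$ and
$N_{\yyy}(a,m,b) = (b + tm) \cdot e_{\yyy}$.
The map $N_{\xxx}$ sends both $(1,1,1)$ and $e_{\yyy}$ to
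$(t+1) \cdot e_{\xxx}$, and it sends $e_{\xxx}$ to $t \cdot e_{\xxx}$.
The map $N_{\yyy}$ behaves symmetrically.
Expand the product, letting $T$ be the set of positions where $N$ is
chosen, and apply the linear form $a + tm + b$ of~\eqref{equation_F}.
The empty set contributes $t+2 = 1 + (t+1)$.
A non-empty set $T$ contributes a product of $|T|+1$ factors. The first
letter of $\vvv^{T}$ gives $t+1$. Each later letter gives $t$ if it
repeats the previous letter and $t+1$ otherwise. The linear form gives
a final $t+1$. Thus exactly $\kappa(\vvv^{T})$ of the factors are $t+1$.
\end{proof}

Call $\uuu$ a \emph{subword} of $\vvv$, written $\uuu \leq \vvv$, if
$\uuu = \vvv^{T}$ for at least one set $T$. In the next sum each
subword, including the empty one, is counted only once.

\begin{theorem}
For every word $\vvv$ we have
$$   F_{\vvv} = 1 + \sum_{\uuu \leq \vvv} (t+1)^{|\uuu|+1} .  $$
\label{theorem_subwords}
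\end{theorem}
\begin{proof}
The linear form $a - m + b$ vanishes on $e_{\xxx}$ and $e_{\yyy}$ and
equals $1$ on $(1,1,1)$. Hence $m_{\vvv} = a_{\vvv} + b_{\vvv} - 1$
by Lemma~\ref{lemma_recursion}, and~\eqref{equation_F} becomes
$$
F_{\vvv}
  = 1 + (t+1) \cdot \bigl( 1 + (a_{\vvv} - 1) + (b_{\vvv} - 1) \bigr) .
$$
We use induction on $|\vvv|$. By symmetry it is enough to show that
$b_{\vvv} - 1$ is the sum of $(t+1)^{|\uuu|}$ over the subwords $\uuu$ of
$\vvv$ that end in $\xxx$. Appending $\yyy$ does not change $b$.
Thus if $\vvv$ has no letter $\xxx$, then $b_{\vvv} = 1$ and the sum is
empty. Otherwise $\vvv = \www\xxx\yyy^{k}$ for some $k \geq 0$, and
$b_{\vvv} = b_{\www\xxx} = F_{\www}$. The subwords of $\vvv$ ending in
$\xxx$ are the subwords of $\www$ with $\xxx$ appended, so the sum is
$F_{\www} - 1$ by the induction hypothesis.
\end{proof}

The vertices of an order polytope correspond to the antichains of its
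poset~\cite{Stanley}. In this language the case $t = 0$ of
Theorem~\ref{theorem_subwords} was proved bijectively by Bailey and
Gunawan \cite[Theorem~4.3]{Bailey_Gunawan}.
Regarding $\xxx$ and $\yyy$ as non-commuting variables, we now obtain
\cite[Theorem~3.2]{Chebikin_Ehrenborg}.

\begin{corollary}
Let $E = (1-\yyy)^{-1} \cdot \xxx + (1-\xxx)^{-1} \cdot \yyy$. Then
$$
\sum_{\vvv} F_{\vvv} \cdot \vvv
  =
\left( 1 + \frac{t+1}{1 - (t+1) \cdot E} \right)
  \cdot
\frac{1}{1 - \xxx - \yyy} .
$$
\label{corollary_Phi}
\end{corollary}
\begin{proof}
Given a subword $\uuu$ of $\vvv$ of length $k$, match its letters in turn
as far to the left in $\vvv$ as possible, and cut $\vvv$ after each
matched letter. This writes $\vvv$ as a product of $k$ factors of the
form $\yyy^{i}\xxx$ or $\xxx^{i}\yyy$ with $i \geq 0$, followed by an
arbitrary word. Every such factorization comes from exactly one
subword, namely the one spelled by the last letters of the $k$ factors.
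Hence the coefficient of $\vvv$ in $E^{k} \cdot (1-\xxx-\yyy)^{-1}$ is the
number of subwords of $\vvv$ of length $k$. Multiply by $(t+1)^{k+1}$,
sum over $k \geq 0$ and apply Theorem~\ref{theorem_subwords}.
\end{proof}

The bijection in this proof also turns Theorem~\ref{theorem_subwords}
into the sum over factorizations
\cite[Corollary~3.3]{Chebikin_Ehrenborg}.

\section{Concluding remarks}

The proof of Theorem~\ref{theorem_product} works for trees as well as
for paths. To an oriented tree on $[n]$ associate the polytope in
$[0,1]^{n}$ given by $x_{i} \leq x_{j}$ for each arc $i \rightarrow j$.
If a node $j$ is neither a source nor a sink, make it a source by
reversing its incoming arcs together with all the arcs in the branches
behind them. Slicing along $x_{j}$ again gives products
$L_{c} \times R_{c}$ and $L_{c} \times R_{1-c}$, where $R$ belongs to the
reversed branches and $L$ to the others. Hence the face numbers
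increase in every dimension below $n$. Each other source or sink
remains a source or a sink. It follows that the $f$-vector is maximized
exactly by the orientations having only sources and sinks.
Do these orientations also maximize the $f$-vector among the acyclic
orientations of an arbitrary bipartite graph?

Theorem~\ref{theorem_subwords} connects descent polytopes with the
study of deletion channels, where one counts distinct subwords of a
given length. Liron and Langberg~\cite{Liron_Langberg} proved, by an
induction with four cases, that the operation of
Theorem~\ref{theorem_product} never decreases these counts. They also
proved that among the binary words of length $rk$ with $k$ runs, a word
whose runs all have length $r$ has the largest number of subwords of
each length. By Theorem~\ref{theorem_subwords} such a word also
maximizes every face number. This answers the question
in~\cite[Section~5]{Chebikin_Ehrenborg} about words of length $n-1$
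with $k$ runs when $k$ divides $n-1$. We leave the other values of $k$
open.

\begin{thebibliography}{99}

\bibitem{Bailey_Gunawan}
{\sc R.\ Bailey and E.\ Gunawan,}
Cluster algebras and binary subwords,
arXiv:1910.07611.

\bibitem{de_Bruijn}
{\sc N.\ G.\ de Bruijn,}
Permutations with given ups and downs,
{\it Nieuw Arch.\ Wisk.\ (3)} {\bf 18} (1970), 61--65.

\bibitem{Chebikin_Ehrenborg}
{\sc D.\ Chebikin and R.\ Ehrenborg,}
The $f$-vector of the descent polytope,
{\it Discrete Comput.\ Geom.} {\bf 45} (2011), 410--424;
arXiv:0812.1249.

\bibitem{Ehrenborg_Levin_Readdy}
{\sc R.\ Ehrenborg, M.\ Levin and M.\ Readdy,}
A probabilistic approach to the descent statistic,
{\it J.\ Combin.\ Theory Ser.\ A} {\bf 98} (2002), 150--162.

\bibitem{Fourier}
{\sc G.\ Fourier,}
The Hibi--Li face-number conjecture,
preprint 2026, arXiv:2609.23629.

\bibitem{Huber_Rambau_Santos}
{\sc B.\ Huber, J.\ Rambau and F.\ Santos,}
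The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on
zonotopal tilings,
{\it J.\ Eur.\ Math.\ Soc.} {\bf 2} (2000), 179--198.

\bibitem{Liron_Langberg}
{\sc Y.\ Liron and M.\ Langberg,}
A characterization of the number of subsequences obtained via the
deletion channel,
{\it IEEE Trans.\ Inform.\ Theory} {\bf 61} (2015), 2300--2312;
arXiv:1202.1644.

\bibitem{Niven}
{\sc I.\ Niven,}
A combinatorial problem of finite sequences,
{\it Nieuw Arch.\ Wisk.\ (3)} {\bf 16} (1968), 116--123.

\bibitem{Stanley}
{\sc R.\ P.\ Stanley,}
Two poset polytopes,
{\it Discrete Comput.\ Geom.} {\bf 1} (1986), 9--23.

\bibitem{Viennot}
{\sc G.\ Viennot,}
Permutations ayant une forme donn\'ee,
{\it Discrete Math.} {\bf 26} (1979), 279--284.

\bibitem{Zhao}
{\sc A.\ F.\ Y.\ Zhao,}
Bijective proofs for some results on the descent polytope,
{\it Australas.\ J.\ Combin.} {\bf 65} (2016), 45--52.

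\end{thebibliography}

\end{document}
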